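# Deciding exponential backtracking by counting last exits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund, Drewes and van der Merwe proved that one can decide in exponential time whether a prioritized NFA has exponential backtracking. We give a short proof from the definitions, allowing arbitrary ε-cycles. Unless a search can be pumped, each recursive call is determined by the last steps at which the path to it leaves each of finitely many types of call. There are then only polynomially many calls. Whether a search can be pumped is a question of graph reachability. As a supplement, we show that the problem is PSPACE-complete.

## 1. Earlier work and what is new

A prioritized NFA (pNFA) models a backtracking regular expression matcher. Let $f_A(n)$ be the size of the largest search tree of a pNFA $A$ on an input of length at most $n$. One says that $A$ has *exponential backtracking* if $f_A(n)\in 2^{\Omega(n)}$. The main theorem of Berglund, Drewes and van der Merwe [1] is that this property is decidable in exponential time. We prove it in the following form, where $\|A\|$ is the size of $A$.

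**Theorem.** *For every pNFA $A$, either $f_A(n)\in2^{\Omega(n)}$ or $f_A$ is bounded by a polynomial. Which case holds can be decided in deterministic time $2^{O(\|A\|)}$.*

**Known approaches.** There are three.

* *Tree transducers.* The proof in [1] flattens the ε-transitions and uses a tree-pruning lemma to show that exponential growth is preserved. It then simulates the matcher by a transducer on padded inputs and invokes Drewes's theorem on exponential output size [2]. Sugiyama and Minamide [3] use transducers with regular lookahead to decide linear running time, and Nakagawa and Minamide [4] extend this to higher degrees. Later proofs of output-size theorems [5, 6] reduce them to growth theorems for ambiguous or weighted automata.
* *Ambiguity.* Weideman, van der Merwe, Berglund and Watson [7] relate matching time to the ambiguity of an auxiliary NFA. They then apply the structure theory and algorithms for ambiguity [8, 9].
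* *Search-tree calculus.* Rathnayake and Thielecke [10], following [11], look for attack strings $xy^kz$ in ε-free ordered NFAs. They use ordered multistates and products of transition relations, and prove correctness with a substructural calculus of search trees.

**What is new.** The contribution is the proof. It has three steps: write down which calls one call makes, count calls by an injection, and search a finite graph. It needs no normal form for pNFAs, no simulation by another machine, no decomposition into strongly connected components and no theorem on growth rates. The work of such a theorem is done by the injection in Lemma 2. The proof of the Theorem cites no external result.

Several ingredients are borrowed. Resolving priorities by lookahead is the idea of [3]. Our pumping condition adapts the classical two-cycle criterion for exponential ambiguity [8], and its witnesses have the shape used in [10, 11]. Recording last exits is a device familiar from the enumeration of Euler tours [12].

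We do not compute the exact degree in the polynomial case, which the theorem does not ask for. Nor do we treat the separate result of [1] on *failure* backtracking, where all final states are removed.

## 2. Definitions

These are the definitions of [1]. A pNFA is a tuple $A=(Q_1,Q_2,\Sigma,q_0,\delta_1,\delta_2,F)$. Its states are $Q=Q_1\uplus Q_2$, with initial state $q_0$ and final states $F\subseteq Q$. The partial function $\delta_1:Q_1\times\Sigma\to Q$ reads letters. The function $\delta_2:Q_2\to Q^*$ lists ε-successors in order of priority.

For a state $p$, a word $w$ and a counter $C:Q_2\to\mathbb N$, the search tree $\mathrm{btr}(p,w,C)$ has root $p$. It *succeeds* if it contains a leaf Acc. Below the root it is defined as follows.

* If $p\in F$ and $w=\varepsilon$, there is a single leaf Acc.
* Otherwise, if $p\in Q_1$, there is the single subtree $\mathrm{btr}(\delta_1(p,a),u,0)$ when $w=au$ and $\delta_1(p,a)$ is defined. In all other cases there is a single leaf Rej.
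* Otherwise, let $\delta_2(p)=p_1\cdots p_k$. The subtrees are $\mathrm{btr}(p_i,w,C_{p\mapsto i})$ for $i=C(p)+1,\dots,k$, stopping after the first that succeeds. If there is no such index $i$, there is a single leaf Rej.

Here $C_{p\mapsto i}$ is $C$ with its value at $p$ changed to $i$. Finally,

$$f_A(n)=\max_{|w|\le n}|\mathrm{btr}(q_0,w,0)|.$$

Throughout, let $s=|Q|$, $m=\sum_{p\in Q_2}|\delta_2(p)|$ and $D=2^m$.

## 3. Proof of the Theorem

### Step 1. Calls

An *ε-walk from $p$* is a possibly empty sequence of ε-steps permitted by the counter, starting in $p$ with counter $0$. At each state, such a walk uses list positions in strictly increasing order. It therefore has length at most $m$ and is determined by the set of positions it uses. So there are at most $D$ ε-walks from $p$.

A *call* in $\mathrm{btr}(p,w,0)$ is the root or a node entered by reading a letter. Label each call by its state and its unread input. Let $T(p,w)$ be the tree formed by the calls alone, in which the parent of a call is the nearest call above it. Every call has counter $0$, so the subtree at a call labelled $(r,u)$ is $T(r,u)$.

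Each node of the search tree other than Acc and Rej ends an ε-walk from a call, and it has at most one child Acc or Rej. Hence

$$|T(q_0,w)|\le|\mathrm{btr}(q_0,w,0)|\le 2D\,|T(q_0,w)|.$$

As $D$ does not depend on $w$, it suffices to count calls.

Fix a state $p$ and a letter $a$, and go through the ε-walks from $p$ in depth-first order of priority. Whenever a walk ends in a state $r\in Q_1$ with $\delta_1(r,a)$ defined, write down $\delta_1(r,a)$. This gives a list $\Delta(p,a)$ of at most $D$ states, with repetitions kept. For $S\subseteq Q$, let $\Delta_S(p,a)$ be this list cut off just after its first entry in $S$, or the whole list if there is no such entry. Put

$$R(u)=\{p\in Q:\mathrm{btr}(p,u,0)\text{ succeeds}\}.$$

A call $(p,au)$ cannot reach Acc before reading $a$. So it tries the states of $\Delta(p,a)$ on $u$ in order, and it stops and succeeds as soon as one of them succeeds. Its children are therefore the calls $(r,u)$, with $r$ running through $\Delta_{R(u)}(p,a)$, and

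$$R(au)=\{p:\Delta(p,a)\text{ has an entry in }R(u)\}.\tag{1}$$

Let $M(x,z)$ be the $Q\times Q$ matrix whose $(p,q)$ entry is the number of calls labelled $(q,z)$ in $T(p,xz)$. Then $M(\varepsilon,z)$ is the identity. Summing over the children of the root, with repetitions, gives

$$M(ax,z)_{p,q}=\sum_{r\text{ in }\Delta_{R(xz)}(p,a)}M(x,z)_{r,q}.\tag{2}$$

By induction on $|x|$, equations (1) and (2) show that

$$R(z)=R(z')\ \Longrightarrow\ R(xz)=R(xz')\ \text{ and }\ M(x,z)=M(x,z').\tag{3}$$

### Step 2. A pump or a polynomial bound

A *pump* consists of a state $q$ and words $x,y,z$ such that

$$R(yz)=R(z),\qquad M(x,z)_{q_0,q}\ge1,\qquad M(y,z)_{q,q}\ge2.$$

The last condition forces $y\ne\varepsilon$.

**Lemma 1.** *If there is a pump, then $f_A(n)\in2^{\Omega(n)}$.*

*Proof.* Grouping calls by their ancestor at depth $|xy^k|$, and then using (3), gives

$$M(xy^{k+1},z)=M(xy^k,yz)\,M(y,z)=M(xy^k,z)\,M(y,z).$$

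Thus $M(xy^k,z)_{q_0,q}\ge2^k$, and so $f_A(|xz|+k|y|)\ge2^k$ for all $k$. Since $f_A$ is nondecreasing, the claim follows. ∎

**Lemma 2.** *If there is no pump, then $|T(q_0,w)|\le(1+D|w|)^{s2^s}$ for every word $w$.*

*Proof.* Define the *type* of a call $(p,u)$ to be $(p,R(u))$. There are at most $s2^s$ types.

Given a call $c$ in $T(q_0,w)$, follow the path from the root to $c$. For each type $t$, record the **last step of this path that leaves a call of type $t$**. Record it as the pair

$$(\text{depth of the call that is left},\ \text{index of the child that is entered}),$$

or write "none" if there is no such step. The depth lies in $\{0,\dots,|w|-1\}$ and the index in $\{1,\dots,D\}$. So there are at most $(1+D|w|)^{s2^s}$ possible records. We show that different calls have different records.

Suppose that $c\ne c'$ have the same record. The final step of a nonempty path is always recorded, so $c$ and $c'$ have the same depth. Their paths therefore separate at some call $b$, which they leave by different children. Let $b$ have depth $i$ and type $t=(q,S)$.

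Let $(j,\ell)$ be the entry for $t$ in the common record, so that $j\ge i$. Both paths take child number $\ell$ at depth $j$, whereas they take different children at depth $i$. Hence $j>i$. At depth $j$ the paths thus pass through two distinct descendants of $b$, both of type $t$.

Write $w=xyz$ with $|x|=i$ and $|xy|=j$. Then $b$ is labelled $(q,yz)$ and the two descendants are labelled $(q,z)$. This gives $R(yz)=S=R(z)$ and $M(y,z)_{q,q}\ge2$. By (3), also $M(x,z)_{q_0,q}=M(x,yz)_{q_0,q}\ge1$. We have found a pump, a contradiction. ∎

The two lemmas prove the dichotomy. They also show that $A$ has exponential backtracking exactly when it has a pump.

### Step 3. Finding a pump

We iterate (1) and (2), counting only up to 2. Form a graph whose vertices are the $6^s$ pairs $(S,v)$ with $S\subseteq Q$ and $v\in\{0,1,2\}^Q$. For each letter $a$, draw an edge labelled $a$ from $(S,v)$ to $(S',v')$, where

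$$S'=\{p:\Delta(p,a)\text{ has an entry in }S\},\qquad 
v'_p=\min\Bigl(2,\sum_{r\text{ in }\Delta_S(p,a)}v_r\Bigr).$$

Let $e_q$ be the unit vector at $q$. Start at $(R(z),e_q)$ and follow the letters of a word $x$ from right to left. By (1) and (2), this leads to $(R(xz),v)$, where $v_p=\min(2,M(x,z)_{p,q})$. Likewise, the vertices reachable from $(R(\varepsilon),0)$ are exactly the pairs $(R(z),0)$ with $z\in\Sigma^*$.

Consequently, a pump exists if and only if there are $S\subseteq Q$ and $q\in Q$ for which the graph has all three of the following:

1. a path from $(R(\varepsilon),0)$ to $(S,0)$;
2. a path from $(S,e_q)$ to some $(S',v)$ with $v_{q_0}\ge1$;
3. a path from $(S,e_q)$ to some $(S,v)$ with $v_q=2$.

The labels of these paths, reversed, are $z$, $x$ and $y$ respectively. Empty paths are allowed.

The set $R(\varepsilon)$ consists of the states that have an ε-walk into $F$. This set, and each edge of the graph, can be computed in time $2^m\,\mathrm{poly}(\|A\|)$ by enumerating ε-walks. Three graph searches for each of the $s2^s$ pairs $(S,q)$ therefore take total time

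$$12^s\,2^m\,\mathrm{poly}(\|A\|)=2^{O(\|A\|)}.$$

This proves the Theorem. ∎

## 4. Supplement: the exact complexity

The authors of [1] left open both a hardness proof and an improvement of their upper bound. For pNFAs, both now take only a few lines. This section is not needed for the Theorem. It uses two standard facts:

* Nondeterministic polynomial space equals PSPACE (Savitch [13]).
* Given complete DFAs $B_1,\dots,B_k$ over a common alphabet, it is PSPACE-complete to decide whether some word is accepted by all of them (Kozen [14]).

**Proposition.** *Deciding whether a pNFA has exponential backtracking is PSPACE-complete.*

*Proof.* For membership, guess $S$ and $q$, and then guess the three paths of Step 3 one edge at a time. A vertex takes $O(s)$ bits. An edge can be computed in polynomial space, because ε-walks have length at most $m$ and can be enumerated depth first without storing the lists $\Delta(p,a)$. Savitch's theorem now applies.

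For hardness, take complete DFAs $B_1,\dots,B_k$ over $\Sigma$ and a new letter $\#$. Let $Q_1$ consist of disjoint copies of their states and three new states $t,g,h$. Let $Q_2=\{q_0,e\}$ and $F=\{t\}$. Keep the transitions of the DFAs, and add only the following.

* The list $\delta_2(q_0)$ consists of the initial states of $B_1,\dots,B_k$, followed by $g$.
* Each rejecting state of each $B_i$ moves to $t$ on $\#$, and $t$ loops on every letter.
* The state $g$ loops on $\Sigma$ and moves to $e$ on $\#$.
* Finally, $\delta_2(e)=hh$ and $\delta_1(h,\#)=e$.

On an input without $\#$, the search consists of $k+1$ deterministic scans. On an input $u\#v$, where $u\in\Sigma^*$ is rejected by some $B_i$, it succeeds within the first $k$ deterministic scans. So if the DFAs accept no common word, then $f_A(n)=O(n)$.

If they all accept $u$, then the first $k$ scans fail on $u\#^{n+1}$. The search reaches $e$ with $\#^n$ unread, and it visits at least $2^n$ nodes before failing. Thus $A$ has exponential backtracking exactly when the DFAs accept a common word. The construction takes polynomial time. ∎
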